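\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}

\title{Densities of smooth sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicolau and Seco proved that a nontrivial smooth set in $\R^n$ has any
prescribed density $0<\alpha<1$ on a set of Hausdorff dimension $n$. We give
a short proof of their theorem. Given a sufficiently small covering, we choose
a single sequence of nested cubes which shrinks to an uncovered point of
density $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

By the Lebesgue Density Theorem, the points where a measurable set has neither
density $0$ nor density $1$ form a null set. This note concerns a class of
sets for which that null set has the largest possible dimension.

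All cubes are closed and have edges parallel to the coordinate axes. We write
$l(Q)$ for the sidelength of a cube $Q$, and $Q(x,h)$ for the cube with center
$x$ and sidelength $h$. The cube concentric with $Q$ and three times as wide is
$3Q$. Two cubes of equal size are \emph{consecutive} when they meet exactly in
a common face. For a measurable set $A\subset\R^n$ put $D(Q)=|A\cap Q|/|Q|$,
where $|\cdot|$ is Lebesgue measure. One says that $A$ is \emph{smooth} if
\[
\eta(t)=\sup\{|D(Q)-D(Q')| : Q,Q' \text{ consecutive},\ l(Q)\le t\}
\]
tends to $0$ as $t\to0$.

Smooth subsets of the line go back to Hungerford \cite{H}. He built nontrivial
examples from a construction of Kahane \cite{K}, and showed that every
nontrivial example has a boundary of dimension $1$. Related results for
Zygmund functions and for the little Bloch space are due to Makarov \cite{M}
and Rohde \cite{R}. Nicolau and Seco \cite{NS} obtained the following sharp
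statement, valid in every dimension.

\begin{theorem}[Nicolau and Seco]\label{main}
Suppose that $A\subset\R^n$ is smooth and that both $A$ and its complement have
positive measure. For every $0<\alpha<1$, the Hausdorff dimension of
\[
E(A,\alpha)=\Big\{x\in\R^n:\lim_{h\to0}D(Q(x,h))=\alpha\Big\}
\]
equals $n$. Moreover, $\dim (E(A,\alpha)\cap Q)=n$ for every cube $Q$ with
$0<D(Q)<1$.
\end{theorem}

The proof in \cite{NS}, the only one we know of, builds a Cantor set using two
stopping times per generation. Its dimension is estimated with a lemma of
Hungerford, which in turn rests on the construction of a measure. Two series
decompositions then give the passage from dyadic to centered cubes. Stopping
times and Hungerford's lemma are also the method of the later works
\cite{DLN,CDMV} on related problems.

Section 2 contains a proof in which no Cantor set, family of stopping cubes or
measure is constructed. We encode a covering of $E(A,\alpha)$ by an integrable
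function, with mean $G(Q)$ on the cube $Q$, and descend through the dyadic
cubes keeping
\[
|D(Q)-\alpha|+\lambda G(Q)
\]
small. Away from $\alpha$ this expression has the mean value property, so some
child of $Q$ does not increase it. Near $\alpha$ we attend only to $G$, and
lower the weight $\lambda$. The cubes shrink to a point of $E(A,\alpha)$ which
a small covering cannot contain. We use only the Lebesgue Density Theorem, the
outer regularity of Lebesgue measure and the definition of Hausdorff dimension.

Several ingredients are borrowed. The mean value property of $D$, the use of
the Density Theorem to force returns to $\alpha$, and the comparison of dyadic
and centered cubes all appear in \cite{NS}. Encoding a null set by a martingale
is an idea of Ville \cite{V}, and Lutz \cite{L} did the same for Hausdorff
dimension. Following a branch along which a weighted sum of martingales does
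not increase is a standard device in algorithmic randomness; see for instance
\cite{BDS}. An alternative like ours, in which a quantity either decreases or
is already small, concludes the argument in \cite{CDMV}. What we add is the
selection rule in Proposition \ref{select}, which controls the density and the
covering at once.

\section{Proof of Theorem \ref{main}}

Throughout this section $A$ is a smooth set and $0<\alpha<1$. We write
$E=E(A,\alpha)$ and $\beta=\frac12\min\{\alpha,1-\alpha\}$.

\subsection{A preliminary result}

We first compare nearby cubes of similar size. The next lemma is a qualitative
substitute for the affine estimates in \cite{NS}.

\begin{lemma}\label{compare}
Let $\omega(t)$ be the supremum of $|D(R)-D(Q)|$ over all pairs of intersecting
cubes with $l(Q)/2\le l(R)\le l(Q)\le t$. Then $\omega(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Take such a pair and an integer $m>4$. Divide $3Q$, which contains $R$, into
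cubic cells of sidelength $l(Q)/m$. One can go from any cell to any other in at
most $3mn$ steps between consecutive cells. Since $Q$ is a union of cells,
every cell $S$ satisfies $|D(S)-D(Q)|\le 3mn\,\eta(t)$.

The cells contained in $R$ form a box with sides at least
$l(R)-2l(Q)/m\ge(1-4/m)\,l(R)$, so the rest of $R$ has measure at most
$4n|R|/m$. Averaging over $R$ the function $\1_A-D(Q)$, whose modulus is at
most $1$, we get
\[
\omega(t)\le 3mn\,\eta(t)+4n/m .
\]
Let $t\to0$ and then $m\to\infty$.
\end{proof}

In particular, suppose that a point $x$ lies in cubes $Q_k$ of sidelength
$2^{-k}$, $k\ge0$. Then
\begin{equation}\label{centered}
|D(Q(x,h))-D(Q_k)|\le\omega(2^{-k}),\qquad 2^{-k-1}\le h\le 2^{-k}.
\end{equation}
Hence $D(Q(x,h))$ has a limit as $h\to0$ if and only if $D(Q_k)$ converges, and
the two limits agree.

\subsection{The dyadic case}

The \emph{children} of a cube are the $2^n$ cubes obtained by bisecting its
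edges. The following result produces a point of $E$ at which the dyadic means
of a given function grow slowly.

\begin{proposition}\label{select}
Let $0<\theta<1$ and $Q_0=[0,1]^n$. Assume that $D(Q_0)=\alpha$ and
$2\omega(1)\le(1-\theta)\beta$. Let $f\ge0$ be a function with
$\int_{\R^n} f<\beta$. Then there are cubes $Q_k$, each a child of the
preceding one, whose common point belongs to $E$ and which satisfy
\begin{equation}\label{growth}
\frac1{|Q_k|}\int_{Q_k}f\le\beta\,\theta^{-k},\qquad k\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be the null set of points $x$ where $D(Q(x,h))$ tends neither to $0$
nor to $1$. Choose open sets $U_1,U_2,\dots$, each containing $N$, with
$\sum|U_j|\le\beta-\int f$. Let $G(Q)$ be the mean over $Q$ of
$f+\sum_j\1_{U_j}$. Thus $G(Q_0)\le\beta$. The value of $D$ or $G$ on a cube is
the arithmetic mean of its values on the children.

Starting from $Q_0$ and $\lambda_0=1$, we choose cubes $Q_k$ and weights
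$\lambda_k>0$, and keep track of
\[
V_k=|D(Q_k)-\alpha|+\lambda_kG(Q_k).
\]
Put $\omega_k=\omega(2^{-k})$, so that $|D(R)-D(Q_k)|\le\omega_k$ for every
child $R$ of $Q_k$. There are two cases.

\smallskip
\noindent\textbf{(a)} \emph{Suppose $|D(Q_k)-\alpha|>\omega_k$.} Then
$D-\alpha$ has the same sign on $Q_k$ and on all its children. Therefore $V_k$
is the mean of $|D(R)-\alpha|+\lambda_kG(R)$ over the children $R$. Let
$Q_{k+1}$ be a child minimizing this expression, and put
$\lambda_{k+1}=\lambda_k$. Then
\begin{equation}\label{far}
V_{k+1}\le V_k .
\end{equation}

\noindent\textbf{(b)} \emph{Suppose $|D(Q_k)-\alpha|\le\omega_k$.} Let
$Q_{k+1}$ be a child with $G(Q_{k+1})\le G(Q_k)$, and put
$\lambda_{k+1}=\theta\lambda_k$. Since $|D(Q_{k+1})-\alpha|\le2\omega_k$,
\begin{equation}\label{near}
V_{k+1}\le\theta V_k+2\omega_k .
\end{equation}

We have $V_0\le\beta$ and $2\omega_k\le(1-\theta)\beta$, so by induction
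$V_k\le\beta$ for all $k$. As $\lambda_k\ge\theta^k$, this proves
\eqref{growth}. It remains to show that the common point $x$ of the cubes $Q_k$
lies in $E$.

We claim that case (b) occurs infinitely often. Otherwise $\lambda_k$ is
eventually constant, so $G(Q_k)$ is bounded. If $x$ were in $N$, each $U_j$
would contain $Q_k$ for all large $k$, and $G(Q_k)$ would tend to infinity.
Thus $x\notin N$, and by \eqref{centered} the sequence $D(Q_k)$ tends to $0$ or
to $1$. This contradicts $|D(Q_k)-\alpha|\le\beta$ and proves the claim.

Now fix $\varepsilon>0$. For large $k$ we have
$2\omega_k\le(1-\theta)\varepsilon$, and \eqref{near} gives
$V_{k+1}-\varepsilon\le\theta(V_k-\varepsilon)$ in case (b). Together with
\eqref{far}, this shows that $\max\{V_k-\varepsilon,0\}$ is eventually
nonincreasing and is multiplied by at most $\theta$ infinitely often. So it
tends to $0$. Since $\varepsilon$ is arbitrary, $V_k\to0$. Hence
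$D(Q_k)\to\alpha$, and $x\in E$ by \eqref{centered}.
\end{proof}

\subsection{Coverings and proof of Theorem \ref{main}}

It only remains to find a starting cube and to turn a covering into a function.

\begin{proof}[Proof of Theorem \ref{main}]
Every sufficiently large cube centered at the origin has $0<D(Q)<1$, so it is
enough to prove the last assertion. Let $0<D(Q)<1$ and suppose that
$\dim(E\cap Q)<s<n$ for some $s>0$. Put $\theta=2^{s-n}$.

Pick interior points $a$ and $b$ of $Q$ where $A$ has density $0$ and $1$
respectively. Take $h$ so small that $Q(a,h)$ and $Q(b,h)$ lie in $Q$,
\[
D(Q(a,h))<\alpha<D(Q(b,h))\qquad\text{and}\qquad 2\omega(h)\le(1-\theta)\beta .
\]
Since $D(Q(y,h))$ is continuous in $y$, some point $y$ on the segment $[a,b]$
gives a cube $Q_0=Q(y,h)\subset Q$ with $D(Q_0)=\alpha$. Translations and
dilations preserve smoothness, densities and dimension. We may therefore assume
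that $Q_0=[0,1]^n$ and $2\omega(1)\le(1-\theta)\beta$.

As $\dim(E\cap Q_0)<s$, we can cover $E\cap Q_0$ by cubes $S_i$ of sidelength
$2^{-k_i}$, with integers $k_i\ge0$, so that $\sum l(S_i)^s<3^{-n}\beta$. The
function
\[
f=\sum_i l(S_i)^{s-n}\,\1_{3S_i}
\]
has integral $3^n\sum l(S_i)^s<\beta$. Let $Q_k$ be the cubes given by
Proposition \ref{select}. Their common point belongs to $E\cap Q_0$, and hence
to some $S_i$. For $k=k_i$ the cubes $Q_k$ and $S_i$ meet and have the same
size, so $Q_k\subset3S_i$. Therefore $f\ge 2^{k(n-s)}=\theta^{-k}$ on $Q_k$.
Since $\beta<1$, this contradicts \eqref{growth}.
\end{proof}

\end{document}
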